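# A short proof of the Arosio–Bracci theorem on canonical models in the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arosio and Bracci proved that a hyperbolic univalent self-map of the unit ball is semiconjugate, in a universal way, to a hyperbolic automorphism of a ball with the same dilation. They also proved that the semiconjugacy has a $K$-limit at the Denjoy–Wolff point. We give a short proof of the whole statement, without assuming univalence. The base space is the unit ball in the linear span of a single limit of renormalized iterates. The automorphism is obtained by polarization. The boundary limit follows from one Schwarz–Pick inequality, and it holds in regions wider than Korányi regions.

## 1. The theorem

Let $\mathbb B^q$ be the unit ball of $\mathbb C^q$. If a holomorphic map $f:\mathbb B^q\to\mathbb B^q$ has no fixed point, its iterates converge to a point $a\in\partial\mathbb B^q$, called its *Denjoy–Wolff point*. The *dilation* of $f$ is
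$$\lambda_f=\liminf_{x\to a}\frac{1-|f(x)|}{1-|x|}\in(0,1],$$
and $f$ is *hyperbolic* if $\lambda_f<1$.

**Theorem.** *Let $f:\mathbb B^q\to\mathbb B^q$ be holomorphic and hyperbolic, with Denjoy–Wolff point $a$. There exist an integer $1\le k\le q$, a holomorphic map $\ell:\mathbb B^q\to\mathbb B^k$ and $\tau\in\operatorname{Aut}(\mathbb B^k)$ with the following properties.*

**(a)** $\ell\circ f=\tau\circ\ell$.

**(b)** $\bigcup_{n\ge0}\tau^{-n}(\ell(\mathbb B^q))=\mathbb B^k$.

**(c)** *Let $\Lambda$ be a Kobayashi hyperbolic manifold, $\varphi\in\operatorname{Aut}(\Lambda)$, and $h:\mathbb B^q\to\Lambda$ a holomorphic map with $h\circ f=\varphi\circ h$ and $\bigcup_{n\ge0}\varphi^{-n}(h(\mathbb B^q))=\Lambda$. Then there is a surjective holomorphic map $g:\mathbb B^k\to\Lambda$ with $g\circ\ell=h$ and $g\circ\tau=\varphi\circ g$.*

**(d)** *$\tau$ is hyperbolic and $\lambda_\tau=\lambda_f$.*

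**(e)** *Let $b\in\partial\mathbb B^k$ be the Denjoy–Wolff point of $\tau$. For all $1\le s<2$ and $M>1$, we have $\ell(x)\to b$ as $x\to a$ within the region*
$$|1-\langle x,a\rangle|^s<M(1-|x|).$$
*In particular, taking $s=1$, we have $K\text{-}\lim_{x\to a}\ell(x)=b$.*

### Previous proofs

For univalent $f$ and $s=1$, this is the main result of Arosio and Bracci [3, Theorem 1.2]. They construct an abstract basin of attraction and apply the Fornæss–Sibony theorem [9] on increasing unions of balls.

The simplest earlier construction I know is due to Arosio [2], who also removed univalence; see [4, 5] for extensions. A diagonal argument produces an infinite compatible family of limit maps, and a further limit produces a holomorphic retraction. The image of the retraction is identified with a quotient of the direct limit. A universal property is then proved and used to construct $\tau$ and $\tau^{-1}$.

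In both papers the dilation is identified using the theory of the divergence rate [3, §2]. The only proof of the $K$-limit that I know is that of [3, Proposition 5.11]. It combines three results:

- the theorem that orbits of hyperbolic maps stay in Korányi regions [7, §3.5];
- a metric description of those regions [6, Lemma 2.4];
- a Lindelöf theorem for sequences [3, Theorem 5.6], which rests on the classical Lindelöf theorem and on convexity properties of the Kobayashi distance.

### What is new

1. **The model comes from a single limit map.** We take $\mathbb B^k$ to be the unit ball in the linear span of its image, and obtain $\tau$ by linear algebra before proving any universal property. No direct limit, quotient, infinite family of limit maps or structure theorem for retracts is needed.
2. **The boundary limit is a direct estimate.** The inequalities that identify the dilation also give (e), through one application of the Schwarz–Pick lemma. None of the three results listed above is needed. The range $1<s<2$ comes at no extra cost and appears to be new.

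Several ideas are borrowed, and each is proved below in the form needed. Renormalizing iterates goes back to Valiron and to Pommerenke [12]. The polarization argument is the one behind Calabi's rigidity theorem [8]. The maps $R_n$ of Step 3 occur in [7, §2.3] for the disc and in [2] in general. The fixed point argument in that step is the classical one of Hervé and Rudin [13, §8.2]. Step 4 follows [2], and the Lemma is a version of [3, Proposition 5.8].

The argument is specific to the ball. It does not reprove the results of [2, 3] on other manifolds.

## 2. Classical tools

Besides Montel's theorem, the contraction principle and the inverse function theorem, we use two textbook facts.

**Schwarz–Pick lemma** [1; 13, Chapters 2 and 8]. Holomorphic maps do not increase the Kobayashi distance. The group $\operatorname{Aut}(\mathbb B^q)$ is transitive. In every dimension, the Kobayashi distance $d$ of the ball satisfies
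$$d(0,x)=\log\frac{1+|x|}{1-|x|},\qquad \cosh^2\frac{d(x,y)}2=\frac{|1-\langle x,y\rangle|^2}{(1-|x|^2)(1-|y|^2)}.\tag{1}$$
In particular, a holomorphic map $G$ between balls with $G(0)=0$ satisfies $|G(x)|\le|x|$. Hence every sequence of such maps has a subsequence converging locally uniformly to another such map.

**Denjoy–Wolff theorem and Julia's lemma** [1, §2.2; 10; 11]. Let $G$ be a holomorphic self-map of a ball with no fixed point. Then its iterates converge to a boundary point $a$, we have $0<\lambda_G\le1$, and
$$E(G(x))\le\lambda_G\,E(x),\qquad\text{where } E(x)=\frac{|1-\langle x,a\rangle|^2}{1-|x|^2}.\tag{2}$$

We shall also use the elementary inequality
$$\cosh^2(t/2)\le e^{|t-t'|}\cosh^2(t'/2),\qquad t,t'\in\mathbb R.\tag{3}$$

**Lemma.** *Let $G$ be as above and put $c=-\log\lambda_G$. Then $d(x,G^m(x))\ge mc$ for all $x$ and all $m\ge0$. Moreover, $d(0,G^m(0))=mc+o(m)$ as $m\to\infty$.*

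*Proof.* Apply (3) with $t=d(x,y)$ and $t'=d(x',y)$, noting that $|t-t'|\le d(x,x')$. Multiply by $1-|y|^2$ and let $y\to a$. By (1), this gives $E(x)\le e^{d(x,x')}E(x')$. Taking $x'=G^m(x)$ and using (2) proves the first claim.

Since $G^m(0)\to a$, the definition of $\lambda_G$ gives
$$d(0,G^{m+1}(0))-d(0,G^m(0))=\log\frac{1-|G^m(0)|}{1-|G^{m+1}(0)|}+o(1)\le c+o(1).$$
Summing gives $d(0,G^m(0))\le mc+o(m)$. The matching lower bound is the first claim. ∎

## 3. Proof of the theorem

Put $p_n=f^n(0)$ and $c=-\log\lambda_f>0$.

### Step 1. The map $\ell$

Choose $A_n\in\operatorname{Aut}(\mathbb B^q)$ with $A_n(p_n)=0$. The maps $F_n=A_n\circ f^n$ fix $0$. So, along an infinite set $S$ of indices, they converge to a holomorphic map $\ell:\mathbb B^q\to\mathbb B^q$ with $\ell(0)=0$.

Each $A_n$ is an isometry, and $d(f^n(x),f^n(y))$ is nonincreasing in $n$. Therefore
$$d(\ell(x),\ell(y))=\lim_{n\to\infty}d(f^n(x),f^n(y)),\tag{4}$$
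where the limit is taken over all $n$.

Let $V$ be the complex linear span of $\ell(\mathbb B^q)$, and let $k=\dim V$. We identify $\mathbb B^k$ with $V\cap\mathbb B^q$. By (4) and the Lemma, $d(0,\ell(p_1))\ge c>0$, so $k\ge1$.

### Step 2. The automorphism: proof of (a)

Choose $\sigma\in\operatorname{Aut}(\mathbb B^k)$ with $\sigma(\ell(p_1))=0$, and put $L=\sigma\circ\ell\circ f$. The right side of (4) does not change when $x,y$ are replaced by $f(x),f(y)$. Taking $y=0$, we obtain $|L(x)|=|\ell(x)|$ for all $x$.

The function $\langle L(x),L(y)\rangle-\langle\ell(x),\ell(y)\rangle$ is a power series in $(x,\bar y)$ that vanishes when $y=x$. Hence all its coefficients vanish, and
$$\langle L(x),L(y)\rangle=\langle\ell(x),\ell(y)\rangle\qquad\text{for all }x,y.$$
It follows that $|\sum_j\alpha_jL(x_j)|=|\sum_j\alpha_j\ell(x_j)|$ for all finite linear combinations. Thus $\ell(x)\mapsto L(x)$ extends to a well-defined linear isometry $U:V\to V$, which is unitary because $\dim V<\infty$. Then $\tau=\sigma^{-1}\circ U$ is an automorphism of $\mathbb B^k$, and $\tau\circ\ell=\ell\circ f$.

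### Step 3. Local sections: proof of (b)

Define $R_n=\tau^{-n}\circ\ell\circ A_n^{-1}:\mathbb B^q\to\mathbb B^k$. By (a) we have $R_n\circ F_n=\ell$, and in particular $R_n(0)=0$. After shrinking $S$, we may assume that $R_n\to R$ locally uniformly along $S$. Then $R\circ\ell=\ell$.

We claim that $R$ is the identity on $\mathbb B^k$. For a unit vector $u\in V$, the function $r_u(\zeta)=\langle R(\zeta u),u\rangle$ is a self-map of the unit disc fixing $0$. Since $|R(\zeta u)|\le|\zeta|$, the equality $r_u=\mathrm{id}$ implies $R(\zeta u)=\zeta u$ for all $|\zeta|<1$.

If $\ell(x)\ne0$ and $u=\ell(x)/|\ell(x)|$, then $r_u$ also fixes $|\ell(x)|$. By Schwarz's lemma $r_u=\mathrm{id}$, so $R'(0)u=u$. These vectors $u$ span $V$, so $R'(0)$ is the identity on $V$. Consequently $r_u'(0)=1$ for *every* unit vector $u\in V$. Schwarz's lemma again gives $r_u=\mathrm{id}$, which proves the claim.

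Now fix $y_0\in\mathbb B^k$ and a closed Euclidean ball $D\subset\mathbb B^k$ centred at $y_0$. Along $S$, the maps $R_n|_{\mathbb B^k}$ tend to the identity in $C^1(D)$. So, for some $n\in S$, the map $y\mapsto y_0+y-R_n(y)$ sends $D$ into $D$ and has derivative of norm at most $1/2$ there. At its fixed point, $R_n|_{\mathbb B^k}$ takes the value $y_0$ and has invertible derivative.

Composing a local inverse of $R_n|_{\mathbb B^k}$ with $A_n^{-1}$, we obtain a neighbourhood $W\subset\mathbb B^k$ of $y_0$ and a holomorphic map $\psi:W\to\mathbb B^q$ such that
$$\tau^{-n}\circ\ell\circ\psi=\mathrm{id}_W.\tag{5}$$
Since $y_0$ was arbitrary, this proves (b).

### Step 4. The universal property: proof of (c)

The automorphism $\varphi$ preserves the Kobayashi distance $d_\Lambda$, so
$$d_\Lambda(h(x),h(y))=d_\Lambda\big(h(f^n(x)),h(f^n(y))\big)\le d(f^n(x),f^n(y)).$$
By (4) and the hyperbolicity of $\Lambda$, it follows that $\ell(x)=\ell(y)$ implies $h(x)=h(y)$. Using (b), define $g:\mathbb B^k\to\Lambda$ by
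$$g\big(\tau^{-n}(\ell(x))\big)=\varphi^{-n}(h(x)),\qquad x\in\mathbb B^q,\ n\ge0.$$

To see that this is well defined, suppose $\tau^{-n}(\ell(x))=\tau^{-m}(\ell(y))$. Then $\ell(f^m(x))=\ell(f^n(y))$. Hence $h(f^m(x))=h(f^n(y))$, which means that $\varphi^{-n}(h(x))=\varphi^{-m}(h(y))$.

The map $g$ is holomorphic because, by (5), it locally equals $\varphi^{-n}\circ h\circ\psi$. Taking $n=0$ in the definition gives $g\circ\ell=h$. Replacing $x$ by $f(x)$ gives $g\circ\tau=\varphi\circ g$. Finally, the image of $g$ is $\bigcup_n\varphi^{-n}(h(\mathbb B^q))=\Lambda$.

### Step 5. The dilation: proof of (d)

Put $w_m=\tau^m(0)=\ell(p_m)$. By (4), $d(0,w_m)=\lim_n d(p_n,f^m(p_n))$. The Lemma therefore gives
$$mc\le d(0,w_m)\le d(0,p_m)=mc+o(m).\tag{6}$$
The isometry $\tau$ thus has an unbounded orbit, so it has no fixed point in $\mathbb B^k$. Applying the Lemma to $\tau$ and comparing with (6), we get $-\log\lambda_\tau=c$. This proves (d). In particular, $w_m\to b$.

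### Step 6. The boundary limit: proof of (e)

By (1), (3) and (6),
$$\frac{1-|w_m|^2}{1-|p_m|^2}\le e^{d(0,p_m)-d(0,w_m)}=e^{o(m)}.$$
Write the Schwarz–Pick inequality $d(\ell(x),w_m)\le d(x,p_m)$ by means of (1), and use $1-|\ell(x)|^2\le1$. This gives
$$|1-\langle\ell(x),w_m\rangle|^2\le e^{o(m)}\,\frac{|1-\langle x,p_m\rangle|^2}{1-|x|^2},\tag{7}$$
where the term $o(m)$ does not depend on $x$. Also, (2) gives $E(p_m)\le e^{-cm}$, so
$$|a-p_m|^2\le2|1-\langle p_m,a\rangle|\le2e^{-cm/2}.$$

Now let $x\to a$ within the region in (e). Put
$$\delta=|1-\langle x,a\rangle|,\qquad m=\Big\lceil\frac4c\log\frac1\delta\Big\rceil .$$
Then $\delta\to0$, $m\to\infty$, and $e^{o(m)}=\delta^{-o(1)}$. Moreover,
$$|1-\langle x,p_m\rangle|\le\delta+|a-p_m|\le3\delta,\qquad 1-|x|^2\ge\delta^s/M.$$
Since $s<2$, inequality (7) yields
$$|1-\langle\ell(x),w_m\rangle|^2\le 9M\,\delta^{\,2-s-o(1)}\longrightarrow0.$$
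As $w_m\to b$, we get $\langle\ell(x),b\rangle\to1$, and therefore $\ell(x)\to b$. The theorem is proved. ∎

## 4. Two complements

The two statements that accompany the theorem in the introduction of [3] also follow.

**The dimension $k$.** Let $\kappa$ denote the infinitesimal Kobayashi metric. The argument for (4) also gives $\ell^*\kappa_{\mathbb B^k}=\lim_n(f^n)^*\kappa_{\mathbb B^q}$. Suppose that $f$ is univalent. In the identity
$$\ell'(x)=R_n'(F_n(x))\,F_n'(x),$$
the second factor is then invertible. Along $S$, the first factor tends to $R'(\ell(x))$, which maps onto $V$. Thus $\ell:\mathbb B^q\to\mathbb B^k$ is a submersion, and $\lim_n(f^n)^*\kappa_{\mathbb B^q}$ has rank $k$ at every point.

**The Valiron equation.** By the normal form of hyperbolic automorphisms [1, Proposition 2.2.10], there is a biholomorphism $\gamma$ from $\mathbb B^k$ onto $\{(z_1,z'):\operatorname{Im}z_1>|z'|^2\}$, sending $b$ to $\infty$, such that
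$$\gamma\circ\tau\circ\gamma^{-1}(z_1,z')=(\lambda_f^{-1}z_1,\ \lambda_f^{-1/2}Tz')$$
with $T$ unitary. Let $\Theta$ be the first coordinate of $\gamma\circ\ell$. By (a), $\Theta\circ f=\lambda_f^{-1}\Theta$. By (b), $\bigcup_n\lambda_f^n\,\Theta(\mathbb B^q)$ is the whole upper half-plane. By (e), $K\text{-}\lim_{x\to a}\Theta(x)=\infty$.
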